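# Minimizing coincidence numbers by isotopies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Wecken theorem says that the coincidences of two maps can be reduced by homotopies to the minimum predicted by a Nielsen number. We ask when isotopies suffice. For two fibrations $M^m\to N^n$ we show that they do whenever $m\le 2n-4$. In particular, every diffeomorphism of a closed 4-manifold is smoothly isotopic to one with exactly $N(f)$ fixed points. In dimension three we find a new obstruction: there are embeddings of the solid torus into itself with Nielsen number zero whose isotopy classes force arbitrarily many fixed points.

## 1 Introduction and statement of results

Let $M$ and $N$ be smooth connected manifolds of dimensions $m$ and $n$, with $M$ compact. Coincidence theory asks how small the set

$$C(f_1,f_2)=\{x\in M\mid f_1(x)=f_2(x)\}\tag{1.1}$$

can be made by deforming the maps $f_1,f_2\colon M\to N$. The least number of its points under homotopies is denoted by $MC(f_1,f_2)$, and the least number of its pathcomponents by $MCC(f_1,f_2)$.

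We recall Koschorke's lower bound [K2, K3]. A *triple* $(C,\theta,\beta)$ consists of a closed $(m-n)$-dimensional submanifold $C\subset M$, a continuous family of paths $\theta_x$ from $f_1(x)$ to $f_2(x)$ for $x\in C$, and an isomorphism $\beta$ from the normal bundle of $C$ to $f_2^*TN|C$. If $(f_1,f_2)$ is *transverse*, ie transverse to the diagonal, then $C(f_1,f_2)$ forms a triple with the constant paths and $\beta=df_1-df_2$. Its class modulo bordisms in $M\times I$ is the invariant $\omega^\#(f_1,f_2)$.

The pathcomponents of the space $E(f_1,f_2)$ of all pairs $(x,\theta_x)$ decompose $C(f_1,f_2)$ into Nielsen classes. The number of classes which are not nulbordant is the Nielsen number $N^\#(f_1,f_2)$. For $m=n$ it is the classical one. We have

$$N^\#(f_1,f_2)\le MCC(f_1,f_2)\le MC(f_1,f_2).\tag{1.2}$$

The first inequality is an equality if $m<2n-2$ [K1, 1.10], but not in general [K3, 1.19].

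The homotopies in such theorems need not preserve diffeomorphisms, coverings or fibrations. The class of admissible deformations can matter, as the comparison of small and large deformations in [DG] and [K3, §5] shows. Here we admit only isotopies, in either of two settings.

**1.3 Settings.**

(a) $M$ and $N$ are closed, and $f_1,f_2$ are smooth fibrations. For $m=n$ they are coverings, eg diffeomorphisms.

(b) $M=N$ may have a boundary, $f_1=\mathrm{id}$, and $f_2$ is a smooth embedding into the interior of $M$. Triples are then taken in the interior.

By Ehresmann's theorem, deforming $f_1$ through fibrations in (a) amounts to replacing it by $f_1h$, where $h$ is a diffeomorphism isotopic to the identity. In (b), $C(f_1h,f_2)$ is the fixed point set of the embedding $h^{-1}f_2$.

**1.4 Question.** Is the lower bound $N^\#(f_1,f_2)$ attained by a pair $(f_1h,f_2)$?

For fixed points of homeomorphisms this question goes back to Nielsen's work on surfaces. Positive answers were given by Jiang and Guo [JG] in dimension two and by Kelly [Ke] in dimensions at least five. Jiang, Wang and Wu [JWW] settled it for orientation preserving homeomorphisms of closed orientable Haken or geometric 3-manifolds. To our knowledge, dimension four and all positive codimensions have remained open.

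**1.5 Theorem.** *In either setting of 1.3 assume $m\le 2n-4$. Then there is a diffeomorphism $h$ of $M$, smoothly isotopic to the identity, such that $C(f_1h,f_2)$ has exactly $N^\#(f_1,f_2)$ pathcomponents. If $m=n$, each of them is a single point.*

**1.6 Corollary.** *Let $M$ be a compact connected smooth manifold of dimension at least four. Every smooth embedding $f\colon M\to M$ is smoothly isotopic to an embedding with exactly $N(f)$ fixed points. If $M$ is closed, this is a statement about diffeomorphisms.*

For example, a diffeomorphism of a closed simply connected 4-manifold is smoothly isotopic to a fixed point free one if and only if its Lefschetz number vanishes.

Theorem 1.5 is derived from the following fact: $\omega^\#$ governs the coincidence manifolds which isotopies can produce.

**1.7 Theorem.** *In either setting of 1.3 assume $m\le 2n-4$. Let $(C',\theta',\beta')$ be any triple representing $\omega^\#(f_1,f_2)$. Then there is a diffeomorphism $h$, isotopic to the identity, such that $(f_1h,f_2)$ is transverse and $C(f_1h,f_2)$ is diffeomorphic to $C'$.*

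When $m=n=3$, homotopies still attain the Nielsen number, but isotopies need not.

**1.8 Theorem.** *Let $V=S^1\times D^2$. For every $k\ge1$ there is a smooth embedding $f\colon V\to\operatorname{int}V$ with the following properties.*

1. *$f$ is homotopic to the identity. Hence $N(f)=0$, and $f$ is homotopic to a fixed point free map.*
2. *Every embedding $V\to\operatorname{int}V$ smoothly isotopic to $f$ has at least $k$ fixed points, and at least $2k$ if they are all nondegenerate.*
3. *$f$ has exactly $2k$ fixed points, all nondegenerate.*

The obstruction comes from linking between curves attached to different Nielsen classes. Compare the question about such linking in [K3, 1.13].

| dimension | by homotopy | by isotopy |
|---|---|---|
| $2$ | not always [J] | yes, for homeomorphisms [JG] |
| $3$ | yes [W] | not always, for embeddings (1.8); yes in the cases of [JWW] |
| $4$ | yes [W] | yes, for diffeomorphisms and smooth embeddings (1.6) |
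| $\ge5$ | yes [W] | yes ([Ke] and 1.6) |

**1.9 Table.** Can the number of fixed points be reduced to $N(f)$?

We work in the smooth category. We do not settle Question 1.4 for homeomorphisms of topological 4-manifolds, for arbitrary closed 3-manifolds, or for $m=2n-3>3$.

The main difficulty is that an ambient isotopy which removes some coincidences drags along other parts of $M$, and so creates new ones. Section 2 shows that these can be discarded. Cutting a deformation off near a thin set is an idea familiar from Gromov's work on flexibility [G]. Sections 3 and 4 construct the required isotopy near a bordism. The bordism data are those of Hatcher and Quinn [HQ] and of Koschorke. Section 5 proves 1.5–1.7, and Section 6 proves 1.8.

**1.10 Notation and conventions.** In Sections 2–5 we are in one of the settings 1.3, and $m\le2n-4$. We put $d=m-n+1$, so that

$$d\ge1,\qquad d+2<n,\qquad 2d+1<m.\tag{1.11}$$

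We fix a finite set $P$ of isolated coincidence points, which is empty unless $m=n$. Transversality is required only away from $P$. Isotopies of $M$ start at the identity and are stationary near $P\cup\partial M$. We write $u\approx f_2$ if $u=f_2e$, where $e$ is the end of such an isotopy. Since

$$C(f_1g,f_2e)=e^{-1}\big(C(f_1ge^{-1},f_2)\big),\tag{1.12}$$

we may deform both maps. For transversality and isotopy extension we refer to [H].

## 2 Discarding unwanted coincidences

In this section we show that the coincidences which an isotopy creates outside an isolating open set can be ignored.

First we describe the perturbations to be used. Let $u\approx f_2$, and let $b\ge0$ be a smooth function on $M$ which vanishes near $P\cup\partial M$. Choose a finite dimensional vector space of vector fields $X$ which spans every tangent space, and put $e_X(x)=\exp_x(b(x)X(x))$. For small $X$ we have $ue_X\approx f_2$. Since $u$ is a submersion, so is $X\mapsto ue_X(x)$ whenever $b(x)>0$. Parametric transversality gives the following.

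**2.1 Lemma.** *Given a manifold $A$ and smooth maps $\gamma\colon A\to N$ and $\alpha\colon A\to\{b>0\}$, the map $(\gamma,ue_X\alpha)$ is transverse to the diagonal for almost all small $X$. If $\dim A<n$, it misses the diagonal.* $\square$

**2.2 Proposition.** *Let $g_t$, $t\in I$, be an isotopy of $M$, and let $U\supset C(f_1,f_2)$ be an open set. Assume that $f_1g_t(x)\ne f_2(x)$ for all $t$ and all $x$ in the frontier of $U$. Assume also that $C(f_1g_1,f_2)\cap U=P\sqcup C'$, with transversality along $C'$.*

*Then there is a diffeomorphism $h$, isotopic to the identity, such that $(f_1h,f_2)$ is transverse and its coincidence set is the disjoint union of $P$ and a manifold diffeomorphic to $C'$.*

**Proof.** The hypotheses persist under $C^1$-small changes of $g_t$ and $f_2$ away from $P\cup\partial M$. Such changes preserve the diffeomorphism type of $C'$.

Write $\partial_tg_t=dg_t\circ\xi_t$, and freeze the vector field $\xi_t$ on the intervals of a fine subdivision of $I$. This approximates $g_t$ uniformly in the $C^1$ topology. After rescaling time we may therefore assume that the isotopy is parametrized by $[0,r]$ and that

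$$g_{i+t}=g_i\,\phi^i_t\qquad(0\le t\le1,\ \ i=0,\dots,r-1),$$

where $\phi^i_t$ is the flow of a vector field $\xi^i$. By 2.1 we may also assume that each map $(x,t)\mapsto(f_1g_i\phi^i_t(x),f_2(x))$ is transverse to the diagonal away from $P$. Then

$$K=\{x\in U\mid f_1g_t(x)=f_2(x)\text{ for some }t\in[0,r]\}$$

is compact, and $K-P$ lies in the image of a $d$-manifold under a smooth map.

We construct maps $u_i\approx f_2$ by induction, such that

$$u_i=f_2\ \text{ near }K,\qquad C(f_1g_i,u_i)\subset K.\tag{2.3}$$

Start with $u_0=f_2$. Given $u=u_i$, write $p=f_1g_i$, $\xi=\xi^i$ and $\phi_t=\phi^i_t$. Consider the compact sets

$$Y=\{x\in M\mid p\phi_t(x)=u(x)\text{ for some }t\in[0,1]\},\qquad T=\bigcup_{0\le s\le1}\phi_s(K).$$

Choose open neighbourhoods $O_0$ and $O_1$ of $K$ with $\overline{O_0}\subset O_1$ and $\overline{O_1}\subset U$, such that $u=f_2$ on $\overline{O_1}$. The definition of $K$ gives

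$$Y\cap\overline{O_1}\subset K,\qquad C(p,u)\subset K.\tag{2.4}$$

By compactness, both inclusions survive small perturbations of $u$ outside $O_0$.

A point of $(Y\cap T)-O_1$ yields a solution of the equation

$$p\phi_t(\phi_sw)=u(\phi_sw),\qquad w\in K-P,\quad \phi_sw\notin O_1 .$$

Here $(w,s,t)$ depends on $d+2<n$ parameters. By 2.1, a small perturbation of $u$ outside $O_0$ removes all solutions. So we may assume that the compact set $Y'=Y-O_1$ is disjoint from $T$.

Choose a smooth function $\chi\colon M\to[0,1]$ which equals $1$ near $T$ and $0$ on $Y'$. Let $h$ be the time-one map of the vector field $\chi\xi$. Then $h=\phi_1$ near $K$ and $h=\mathrm{id}$ on $Y'$. Every point $h(x)$ has the form $\phi_t(x)$ with $0\le t\le1$, so $C(ph,u)\subset Y$. A point of $C(ph,u)\cap Y'$ would lie in $C(p,u)\subset K$, which is impossible. Thus (2.4) gives $C(ph,u)\subset K$.

The diffeomorphism $e=h^{-1}\phi_1$ is the identity near $K$, and $f_1g_{i+1}=phe$. Hence $u_{i+1}=ue$ satisfies (2.3).

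At the end we have $C(f_1g_r,u_r)=C(f_1g_r,f_2)\cap U$, and $u_r=f_2$ near this set. Now apply (1.12). $\square$

## 3 Two simultaneous nondegeneracy conditions

Along a bordism we will have to choose a derivative which belongs to a diffeomorphism and also makes the coincidence equation transverse. This section shows that the two requirements are compatible.

Let $\nu$ and $H$ be real vector spaces. Let $D_1,D_2\subset H$ be subspaces of dimension $d$ and codimension $\dim\nu$, with quotient maps $q_i\colon H\to H/D_i$. Let $\alpha\colon\nu\to H/D_2$ be linear, and assume:

$$\text{the induced map }\ \bar\alpha\colon\nu\to\bar H:=H/(D_1+D_2)\ \text{ is onto.}\tag{3.1}$$

For $L\in\operatorname{Hom}(\nu,H)$ put $\rho(L)=(q_1L,\ q_2L-\alpha)$. Define

$$\mathcal I=\operatorname{Iso}(\nu,H/D_1)\times\operatorname{Iso}(\nu,H/D_2),\qquad \mathcal O=\rho^{-1}(\mathcal I).$$

**3.2 Lemma.** *If $c=\dim(D_1\cap D_2)<d$, then $\rho\colon\mathcal O\to\mathcal I$ is $(d-c)$-connected.*

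**Proof.** Put $e=d-c$, so that $\dim\bar H=\dim\nu-e$. Let $\mathcal E\subset\operatorname{Hom}(\nu,\bar H)$ be the space of surjections. Projection to $\bar H$ defines a fibre bundle $\mathcal I\to\mathcal E\times\mathcal E$. The space $\mathcal O$ fibres, with affine fibres, over the pullback of this bundle along the map

$$j\colon\ \mathcal E':=\mathcal E\cap(\mathcal E+\bar\alpha)\longrightarrow\mathcal E\times\mathcal E,\qquad j(X)=(X,\ X-\bar\alpha).$$

So it suffices to show that $j$ is $e$-connected.

The complements of $\mathcal E$ and $\mathcal E'$ are algebraic sets of codimension at least $e+1$. Hence both spaces are $(e-1)$-connected. Since $\mathcal E$ is invariant under scaling, every element of $\pi_e(\mathcal E)$ is represented in an arbitrarily small ball around $0$. For $X$ in such a ball, $X-\bar\alpha$ lies in a ball contained in $\mathcal E$, by (3.1). Thus the image of $j_*$ contains the first factor of $\pi_e(\mathcal E\times\mathcal E)$. Small balls around $\bar\alpha$ give the second factor in the same way. $\square$

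Now let $K$ be a compact $d$-manifold, and let $C$ be a union of components of $\partial K$. Suppose that $\nu,H,D_1,D_2$ are vector bundles over $K$ and that $\alpha$ is a bundle map, satisfying the conditions above in every fibre. Put

$$S_c=\{w\in K-C\mid\dim(D_1\cap D_2)_w=c\}.$$

**3.3 Proposition.** *Assume that for each $c\ge1$ the set $S_c$ is a submanifold of dimension at most $d-3c$, possibly with boundary. Let $s$ be a section of $\mathcal I$. Let $L^0$ be a smooth section of $\operatorname{Hom}(\nu,H)$ with $\rho L^0=s$ on $C$.*

*Then there is a smooth section $L$ of $\mathcal O$, equal to $L^0$ near $C$, such that $\rho L$ is homotopic to $s$ relative to $C$.*

**Proof.** Suppose that $s=\rho L$ on a closed set, for some continuous section $L$ of $\operatorname{Hom}(\nu,H)$. Since $\mathcal I$ is open in a vector bundle, linear interpolation deforms $s$ so that this equation holds on a neighbourhood of the set. We do this first for $C$ and $L^0$. Then we treat the sets $S_c$ in decreasing order of $c$.

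Suppose that $s=\rho L$ on a neighbourhood $A'$ of the closed set $C\cup\bigcup_{c'>c}S_{c'}$. Choose a closed neighbourhood $A''\subset\operatorname{int}A'$ of that set. Triangulate $S_c$ so finely that each simplex which meets $A''$ lies in $A'$. Only finitely many simplices are not contained in $A'$.

Over $S_c$, the map $\rho\colon\mathcal O\to\mathcal I$ is a map of locally trivial bundles. If $S_c$ is nonempty, then $c<d$ and $\dim S_c\le d-c$. By 3.2 we can therefore deform and lift $s$ over the remaining simplices, one at a time, without changing anything on $A''$. Extend the homotopy and the lift from $A''\cup S_c$ to $K$, and interpolate as above.

After the step $c=0$ we have a continuous solution $L$. A close smooth approximation, unchanged near $C$, is again a solution. $\square$

## 4 Realizing bordisms by isotopies

In this section we construct the isotopy and the isolating set to which Proposition 2.2 will be applied.

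**4.1 Proposition.** *Let $(f_1,f_2)$ be transverse, with $C(f_1,f_2)=P\sqcup C$. Let $(W,\theta,\beta)$ be a bordism in $M\times I$ from the triple of $C$ to a triple with underlying manifold $C'$. Then the conclusion of 2.2 holds for $C'$.*

**Proof.** *Step 1: the position of $W$.* We have $\dim W=d$ and $2d<m$. After a small isotopy of $W$ relative to $C\times0$, its projection to $M$ is therefore an embedding which misses $P$. So

$$W=\{(w,\tau(w))\mid w\in K\},$$

where $K\subset\operatorname{int}M$ is a compact $d$-manifold and $\tau\colon K\to I$ is smooth. The boundary of $K$ consists of $C=\tau^{-1}(0)$ and $\tau^{-1}(1)\cong C'$, and $d\tau\neq0$ there.

Let $\nu\subset TM|K$ be a normal bundle of $K$; its rank is $n-1$. Then $\nu\oplus\mathbb R\partial_t$ is a normal bundle of $W$, and $\beta$ maps it isomorphically onto $f_2^*TN|K$. At a point of $C$ choose $v\in TK$ with $d\tau(v)=1$. Since $v+\partial_t$ is tangent to $W$, we have there

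$$\beta|\nu=(df_1-df_2)|\nu,\qquad \beta(\partial_t)=(df_2-df_1)(v).\tag{4.2}$$

*Step 2: a homotopy over $K$.* For $w\in K$ near $C$ define

$$a(w)=-\tau(w)^{-1}\exp^{-1}_{f_2(w)}(f_1(w)).$$

By Hadamard's lemma this is smooth along $C$, and by (4.2) it equals $\beta(\partial_t)$ there. Extend $a$ to a smooth section of $f_2^*TN|K$ which is $C^0$-close to $\beta(\partial_t)$.

Define $F(w,t)=\exp_{f_2(w)}\big((t-\tau(w))a(w)\big)$ near $W$ in $K\times I$, and put $F(w,0)=f_1(w)$. These formulas agree near $C\times0$. The paths $\theta_w$ extend $F$ over the region $0\le t\le\tau(w)$. There is no obstruction to extending it over the region $t\ge\tau(w)$. We may take the resulting map $F\colon K\times I\to\operatorname{int}N$ to be smooth. Since $d+1<n$, general position away from $W\cup(K\times0)$ gives the first of the following properties; the second holds by construction.

1. $F(w,t)=f_2(w)$ if and only if $t=\tau(w)$.
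2. The vector $a(w)=\partial_tF(w,\tau(w))$ is nonzero, and $\beta$ induces an isomorphism $\bar\beta\colon\nu_w\to T_{f_2(w)}N/\mathbb Ra(w)$.

*Step 3: lifting to an isotopy.* Lift $F$ through the fibration $f_1$ to a smooth homotopy $y_t\colon K\to M$ which starts at the inclusion. Make a $C^\infty$-small perturbation of $y$, vanishing to infinite order at $t=0$, and replace $F$ by $f_1y$. By transversality we can arrange two further properties.

3. Each $y_t$ is an embedding which misses $P$. This uses $2d+1<m$.
4. For $c\ge1$, the set of $w\in K-C$ at which $dF_{(w,\tau(w))}$ has a $c$-dimensional kernel is a submanifold of dimension at most $d-3c$.

For (4), note that $f_1$ is a submersion, so perturbing $y$ gives all perturbations of $F$. The linear maps $\mathbb R^{d+1}\to\mathbb R^n$ with a $c$-dimensional kernel form a submanifold of codimension $c(n-d-1+c)\ge3c$. Thom's transversality theorem, applied along $W$, gives the claim.

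This perturbation slightly changes the values $F(w,\tau(w))$. Since $f_2$ is a submersion, we can restore the equation $F(w,\tau(w))=f_2(w)$ by replacing $f_2$ with a nearby map $f_2e\approx f_2$. Choose $e$ to agree with the identity to first order along $C$. Then $C(f_1,f_2)$ and (4.2) are unchanged. Properties (1) and (2) persist for the new $a=\partial_tF$, once $\beta$ is transported to the new $f_2$.

Extend $y_t$ to an isotopy $g_t$ of $M$.

*Step 4: the normal derivative.* For $w\in K$ put

$$H=T_{g_{\tau(w)}(w)}M,\qquad D_1=dg_{\tau(w)}(T_wK),\qquad D_2=(df_1)^{-1}(\mathbb Ra(w))\subset H.$$

Both subspaces have dimension $d$ and codimension $n-1$. We identify $H/D_2$ with $TN/\mathbb Ra$ by means of $df_1$. Let $\alpha\colon\nu\to H/D_2$ be induced by $df_2$.

We check the hypotheses of 3.3. The intersection $D_1\cap D_2$ is isomorphic to $\ker dF$ at $(w,\tau(w))$, so (4) is the required condition on the sets $S_c$. Moreover $H/(D_1+D_2)=TN/\operatorname{im}dF$. The map $df_2$ is onto, and $df_2(TK)=dF(TW)\subset\operatorname{im}dF$. Hence (3.1) holds.

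Put $L^0=dg_{\tau(w)}|\nu$ and $s=(q_1L^0,\bar\beta)$. By (4.2) we have $s=\rho L^0$ on $C$. So 3.3 yields a section $L$ of $\mathcal O$, equal to $L^0$ near $C$, such that $q_1L$ is homotopic to $q_1L^0$ through isomorphisms, relative to $C$.

The fibres of $L\mapsto q_1L$ are affine spaces. Hence there is a smooth homotopy $L^\sigma$, $0\le\sigma\le1$, from $L^0$ to $L$, stationary near $C$, with every $q_1L^\sigma$ invertible.

Choose a smooth function $\chi\colon[0,\infty)\to I$ with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. Define an automorphism $J_t$ of $TM|K$ to be the identity on $TK$ and

$$J_t|\nu_w=(dg_{\tau(w)})^{-1}L^{\chi(t/\tau(w))}.$$

It is smooth, being the identity for $w$ near $C$. Integrate a time dependent vector field, supported near $K$, which vanishes on $K$ and has derivative $(\partial_tJ_t)J_t^{-1}$ along $K$. This gives an isotopy $\ell_t$ which fixes $K$ pointwise and has derivative $J_t$ there.

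Replace $g_t$ by $g_t\ell_t$. The homotopy $F$ is unchanged, and now $dg_{\tau(w)}|\nu=L$.

*Step 5: the isolating set.* Consider the equation

$$f_1g_t(x)=f_2(x),\qquad(x,t)\in M\times I.\tag{4.3}$$

At a point of $W$ its linearization sends $\partial_t$ to $a$, and it restricts on $\nu$ to $df_1L-df_2$. Modulo $a$ the latter map is $q_2L-\alpha$, which is invertible. Thus (4.3) is transverse along $W$. Since $d\tau\ne0$ along $\partial K$, it is also transverse along $\partial W$ for fixed $t=0,1$.

Near $W$ the solutions therefore form a $d$-manifold, which must be $W$ itself. By (1) there are no further solutions in $K\times I$. By compactness, a small neighbourhood $U$ of $K\cup P$ has the property that the solutions in $\overline U\times I$ are exactly $W\cup(P\times I)$. Now Proposition 2.2 applies. $\square$

## 5 Wecken theorems for isotopies

In this section we choose the bordisms which give the results of the introduction.

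**Proof of Theorem 1.7.** Make $(f_1,f_2)$ transverse by 2.1. Homotopies of the pair carry triples and the class $\omega^\#$ along [K2, 2.3]. Now apply 4.1 with $P=\emptyset$. $\square$

We use the following fact from [K2, (2.5) and (2.8)]. For $m\le2n-2$, stabilization identifies the bordism set of triples with the direct sum

$$\bigoplus_{A\in\pi_0(E(f_1,f_2))}\Omega_{m-n}(A;\widetilde\varphi)\tag{5.1}$$

of normal bordism groups, where $\widetilde\varphi$ is the pullback of $f_1^*TN-TM$. Thus $N^\#$ counts the nonzero components $\omega_A$ of $\omega^\#$.

**Proof of Theorem 1.5.** First let $m>n$. Each $A$ is pathconnected. By forming connected sums we can therefore represent each nonzero $\omega_A$ by a connected manifold. So $\omega^\#$ has a representative with exactly $N^\#$ components, and 1.7 applies.

Now let $m=n$. Each summand in (5.1) is $\mathbb Z$ or $\mathbb Z_2$. An isolated coincidence point contributes its local index, up to a choice of generator. For every $A$ with $\omega_A\ne0$ pick a coincidence point $p_A$ in that class. Pick also an integer $k\ne0$ such that a point of index $k$ at $p_A$ would contribute $\omega_A$.

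In coordinates $(z,x)\in\mathbb C\times\mathbb R^{n-2}$ centred at $p_A$, consider the germ

$$\psi(z,x)=\begin{cases}(z+\tfrac12z^k,\ Bx)&\text{if }k>0,\\[2pt] (z+\tfrac12\bar z^{\,|k|},\ Bx)&\text{if }k<0,\end{cases}$$

where $B$ is a diagonal matrix with entries $\pm\frac12$. It is the germ of a diffeomorphism with an isolated fixed point of index $k$. Choose $B$ so that $\psi$ has the same orientation behaviour as the germ $f_1^{-1}f_2$ at $p_A$.

An orientation preserving germ at $p_A$ extends to a diffeomorphism which is supported near $p_A$ and is isotopic to the identity relative to $p_A$. After such a preliminary isotopy we may therefore assume that $f_1^{-1}f_2=\psi$ near $p_A$.

Let $P$ be the set of the points $p_A$. By 2.1, make the pair transverse away from $P$, and write $C(f_1,f_2)=P\sqcup C$. The set $P$ accounts for all of $\omega^\#$. By additivity of the index, the contributions of the points of $C$ sum to zero in every Nielsen class. Hence $C$ is nulbordant. Proposition 4.1 with $C'=\emptyset$ leaves exactly the $N^\#$ points of $P$. $\square$

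**Proof of Corollary 1.6.** If $\partial M\neq\emptyset$, first push the image of $f$ into the interior along a collar. Apply 1.5 in setting (b) to $(\mathrm{id},f)$, and take $h^{-1}f$. $\square$

## 6 Embeddings of the solid torus

In this section we prove Theorem 1.8. Homology classes, intersection numbers and linking numbers are taken mod 2.

Put $V=\mathbb R/\mathbb Z\times D^2$. Let $f\colon V\to\operatorname{int}V$ be a smooth embedding homotopic to the identity. Write

$$f(x)=(s+r(x),\ \bar f(x)),\qquad x=(s,z),$$

with $r\colon V\to\mathbb R$ and $\bar f\colon V\to\operatorname{int}D^2$. Put

$$\Gamma=\{(s,z)\in V\mid\bar f(s,z)=z\}.$$

The fixed point classes of $f$ are the sets $C_i=\{x\in\Gamma\mid r(x)=i\}$, $i\in\mathbb Z$. Deforming $r$ to the constant $\frac12$ removes all fixed points, so each class has index zero.

**6.1 Definition.** A *crossing* of $f$ is an ordered pair of points $x_1=(s,z)$ and $x_2=(s+\delta,z)$, with $0<\delta<1$, such that $\bar f(x_1)=\bar f(x_2)$. Its *label* is

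$$\lambda=\lfloor\,\delta+r(x_2)-r(x_1)\,\rfloor .$$

Fix $k\ge1$. Let $Y$ be the set of crossings for which $\lambda-k$ is positive and odd.

Since $f$ is injective, $\delta+r(x_2)-r(x_1)$ is never an integer at a crossing. So the label is locally constant. If $\delta$ is near $0$ or $1$, then $\lambda\le1$. Hence $Y$ is compact.

For generic $f$ the set $Y$ is a compact surface whose boundary lies over $\partial D^2$. Let $v_k(f)\in\mathbb Z_2$ be the degree of the projection $z\colon Y\to D^2$. A generic isotopy gives a compact cobordism between these surfaces. Thus $v_k$ is an isotopy invariant, and it is thereby defined for all $f$.

If the plane curve $\bar f(\cdot,0)$ has only transverse double points, $v_k(f)$ counts the points of $Y$ with $z=0$. It is therefore a count of labelled crossings of the knot $f(S^1\times0)$, of the kind used by Fiedler [F].

**6.2 Theorem.** *If $v_k(f)=1$, then every residue class mod $k$ contains an integer $i$ with $C_i\ne\emptyset$.*

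**Proof.** Suppose that $C_i=\emptyset$ for all $i$ in some residue class. This is an open condition on $f$, so we may take $f$ generic. Then $\Gamma$ is a closed 1-manifold in $\operatorname{int}V$, and $Y$ is a surface. Moreover the four equations $\bar f(x_1)=z=\bar f(x_2)$ in the unknowns $(s,\delta,z)$ hold transversely. This means that both maps $x_1,x_2\colon Y\to V$ are transverse to $\Gamma$, and that the projection of $\Gamma$ to $D^2$ has transverse double points.

At any crossing, $x_1\in\Gamma$ if and only if $x_2\in\Gamma$. Conversely, any two distinct points of $\Gamma$ with the same coordinate $z$ form a crossing.

The curve $\Gamma$ is the zero set of $z-\bar f$, and $z-t\bar f$ has no zeros on $\partial V$ for $0\le t\le1$. Hence $\Gamma$ is homologous to the core circle, so that $[\Gamma]=1$ in $H_1(V;\mathbb Z_2)=\mathbb Z_2$.

For $i$ in our residue class, $\Gamma$ is the disjoint union of the closed 1-manifolds

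$$\Gamma_{<i}=\Gamma\cap\{r<i\},\qquad\Gamma_{>i}=\Gamma\cap\{r>i\}.$$

The class $[\Gamma_{<i}]$ is $0$ for $i\ll0$ and $1$ for $i\gg0$. So there are consecutive members $i$ and $j=i+k$ of the residue class with $[\Gamma_{<i}]=0$ and $[\Gamma_{<j}]=1$. Put $A=\Gamma_{<i}$ and $B=\Gamma_{>j}$. Let $\Sigma$ be the finite set of all crossings with $x_1\in A$ and $x_2\in B$. We compute the parity of $\sum_\Sigma(\lambda-k)$ in two ways.

*First computation.* Each of the maps $x_1,x_2\colon(Y,\partial Y)\to(V,\partial V)$ has intersection number $v_k(f)=1$ with the core circle. Therefore

$$\#\{Y\ni(x_1,x_2)\mid x_1\in\Gamma_{<i}\}\ \text{ is even},\qquad\#\{Y\ni(x_1,x_2)\mid x_2\in\Gamma_{<j}\}\ \text{ is odd}.$$

The second set is contained in the first. Indeed, if $r(x_2)<j$ and $r(x_1)>i$, then $\lambda\le k$, so the crossing is not in $Y$. The difference of the two sets is $Y\cap\Sigma$, which thus has odd cardinality. Every crossing in $\Sigma$ satisfies $r(x_2)-r(x_1)>k$, and hence $\lambda\ge k$. It follows that $\sum_\Sigma(\lambda-k)$ is odd.

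*Second computation.* The set $\Sigma$ counts the intersections of the projections of $A$ and $B$ to the plane. These are closed curves, so $\#\Sigma$ is even.

Embed $V$ in $\mathbb R^3$ in the standard way. On $\Gamma$ the homotopy

$$(s,z)\longmapsto(s+t\,r(s,z),\ z),\qquad0\le t\le1,$$

leads from the inclusion to $f$. The moving curves $A$ and $B$ meet precisely when $\delta+t(r(x_2)-r(x_1))$ is an integer at a crossing in $\Sigma$. This happens $\lambda$ times at each such crossing, and each time transversely. Hence

$$\sum_\Sigma\lambda\ \equiv\ \operatorname{lk}(fA,fB)-\operatorname{lk}(A,B)\pmod2 .$$

Since $[A]=0$, the curve $A$ bounds a mod 2 chain $S$ in $V$. As $f$ is an embedding,

$$\operatorname{lk}(fA,fB)=fS\cdot fB=S\cdot B=\operatorname{lk}(A,B).$$

So $\sum_\Sigma(\lambda-k)$ is even. This contradicts the first computation. $\square$

**Proof of Theorem 1.8.** Put

$$\gamma(s)=\big(\tfrac12\sin2\pi s,\ \tfrac12\sin4\pi s\big),\qquad r_0(s)=\tfrac{k+1}2-\big(\tfrac k2+\tfrac38\big)\cos2\pi s .$$

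The curve $\gamma$ is an immersed figure eight. Its only double point is transverse and occurs at $s=0$ and $s=\frac12$. We have $r_0(0)=\frac18$ and $r_0(\frac12)=k+\frac78$.

Consider the closed curve $\kappa(s)=(s+r_0(s),\gamma(s))$ in $V$. At the two orderings of the double point, the quantity $\delta+r_0(s+\delta)-r_0(s)$ takes the values $k+\frac54$ and $-k-\frac14$. These are not integers, so $\kappa$ is an embedding. Exactly one of the two labels exceeds $k$, and it equals $k+1$.

Let $f$ be a thin tubular embedding with $f(s,0)=\kappa(s)$, chosen $C^1$-close to the map $(s,z)\mapsto\kappa(s)$. Then $f$ is homotopic to the identity, which proves (1), and $v_k(f)=1$.

By 6.2, every isotopic embedding has at least $k$ nonempty fixed point classes. Each has index zero, and so contains at least two points if these are nondegenerate. This proves (2).

Finally, the fixed points of $(s,z)\mapsto\kappa(s)$ correspond to the values of $s$ with $r_0(s)\in\mathbb Z$. The function $r_0$ crosses each of the integers $1,\dots,k$ exactly twice, transversely, and takes no other integer value. So this map has $2k$ fixed points, all nondegenerate, and the same is true of $f$. This proves (3). $\square$
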